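\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,float}
\usepackage[capitalise,noabbrev]{cleveref}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cd}{\textsc{Cluster Deletion}}
\newcommand{\majority}{\textsc{Majority}}
\newcommand{\opt}{\mathsf{OPT}_{\mathrm{CD}}}
\newcommand{\lp}{\mathsf{LP}_{\mathrm{CD}}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\sur}{\mathsf{sur}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title{Cluster deletion in perfect graphs, and the exact integrality gap\\ of the clique-partition linear program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
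\maketitle

\begin{abstract}
In \cd{}, one removes as few edges as possible from a graph so that every component becomes complete. The natural linear programming relaxation of this problem has one variable for each clique. We prove that its integrality gap is exactly $4/3$. The best previous upper bound was $1.92$. Our rounding algorithm is deterministic: it repeatedly selects three cliques of the fractional solution and forms a cluster from the vertices that lie in at least two of them.

As a consequence, \cd{} has a polynomial-time $4/3$-approximation algorithm on every graph class in which a maximum weight clique can be found in polynomial time. This includes perfect graphs, and hence permutation graphs, as well as graphs of bounded clique number. On general graphs, no factor below $2$ is achievable in polynomial time under the Unique Games Conjecture. There we obtain the factor $4/3$ in time $2^{\sqrt{2k}}n^{O(1)}$, where $k$ is the optimal number of deletions.
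\end{abstract}

\section{Introduction}

Suppose that the edges of a graph record which pairs of objects are similar. A basic way to cluster the objects is to insist that any two objects in the same cluster be similar, and to separate as few similar pairs as possible. This is the following problem.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{%
\cd:\\
{\em Input:} A graph $G$.\\
{\em Output:} A partition of $V(G)$ into cliques with as few edges between different parts as possible.}}
\medskip

\noindent The edges between different parts are said to be \emph{deleted}, and $\opt(G)$ denotes their minimum number. Writing $\mathcal C(G)$ for the set of nonempty cliques of $G$, the problem has the relaxation
\begin{equation*}
\begin{aligned}
\min\quad& \cost(x):=|E(G)|-\sum_{K\in\mathcal C(G)}\binom{|K|}{2}x_K\\
\text{subject to}\quad& \sum_{K\ni v}x_K=1 &&(v\in V(G)),\\
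& x_K\ge 0 &&(K\in\mathcal C(G)).
\end{aligned}
\tag{LP}\label{lp}
\end{equation*}
Let $\lp(G)$ be its optimal value. The \emph{integrality gap} of \eqref{lp} is the supremum of $\opt(G)/\lp(G)$ over all graphs with $\lp(G)>0$. In this paper we determine the integrality gap, and use it to design approximation algorithms.

\medskip
\noindent\textbf{Previous work.}
\cd{} is NP-hard~\cite{SST04}. It can be solved in polynomial time on cographs~\cite{GHN13} and on interval graphs~\cite{KP21}, but it stays NP-hard on chordal graphs~\cite{BDV15} and on $C_4$-free graphs of maximum degree four~\cite{KU12}. Our starting point is the work of Galesi, Huynh, Patey and Ranjbar~\cite{GHPR}, who proved NP-hardness on permutation graphs. They also showed that \eqref{lp} is exact on cographs, and that on permutation graphs it is solvable in polynomial time but not always exact. The greedy algorithm that they study has approximation ratio exactly $2$ for \cd{}, even when the clique number is fixed.

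For general graphs, the approximation ratio was lowered from $4$~\cite{CGW05} to $3$~\cite{vZW09} and then to $2$~\cite{VGW18}. Repeatedly removing a maximum clique also gives the factor $2$~\cite{DJLLP07}. Recently, Cao and Xu~\cite{CX26}, Azizeddin, Kipouridis and Varma~\cite{AKV26}, and Adriaens~\cite{Adr26} independently proved that $2$ is optimal under the Unique Games Conjecture. The reductions in~\cite{CX26,Adr26} encode a single hard instance of the maximum clique problem. This leaves open how well \cd{} can be approximated when cliques are easy to find.

The program \eqref{lp} is the deletion-only form of the \emph{cluster LP}, introduced by Cao, Cohen-Addad, Lee, Li, Newman and Vogl~\cite{CCLLNV24} for correlation clustering, where edges may also be added. For correlation clustering, the integrality gap is known to lie between $4/3$~\cite{CCLLNV24} and $1.3865$~\cite{GS26}. The rounding algorithms behind such upper bounds output clusters that need not be cliques, so they do not apply to \cd. Kalavas, Kipouridis and Varma~\cite{KKV25} gave a rounding algorithm that respects hard constraints and loses a factor of $1.92$. To our knowledge, this was the best upper bound on the integrality gap of \eqref{lp}. Cao and Xu~\cite{CX26} used it to obtain a $1.92$-approximation algorithm for graphs of bounded clique number.

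\medskip
\noindent\textbf{Our contributions.}
Our main result is an optimal rounding algorithm for \eqref{lp}, which we call \majority.

\begin{thm}\label{thm:main}
For every graph $G$ and every feasible solution $x$ of \eqref{lp}, \majority{} returns a clique partition of $G$ that deletes at most $\frac43\cost(x)$ edges. The algorithm is deterministic, and runs in time polynomial in $|V(G)|$ and the encoding length of the nonzero entries of $x$.
\end{thm}

The line graphs of complete graphs, which give the lower bound for correlation clustering in~\cite{CCLLNV24}, show that the constant cannot be lowered.

\begin{thm}\label{thm:gap}
The integrality gap of \eqref{lp} is exactly $4/3$.
\end{thm}

We next show that an algorithm for maximum weight clique is all that one needs to solve \eqref{lp}. This gives the following result.

\begin{thm}\label{thm:classes}
Let $\mathcal G$ be a class of graphs on which a maximum weight clique can be found in polynomial time, for all nonnegative vertex weights. Then \cd{} has a polynomial-time $4/3$-approximation algorithm on $\mathcal G$.
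\end{thm}

\Cref{thm:classes} applies to perfect graphs~\cite[Chapter~9]{GLS93}, and therefore to permutation, comparability, cocomparability and chordal graphs. It also applies to every class with polynomially many maximal cliques, since these can be listed efficiently~\cite{TIAS77}. Examples are graphs of bounded clique number, where it improves the factor $1.92$ of~\cite{CX26}, line graphs, and $C_4$-free graphs~\cite{Far89}.

For arbitrary graphs, we obtain the same factor in subexponential parameterized time. In contrast, the Exponential Time Hypothesis rules out an exact algorithm with running time $2^{o(k)}n^{O(1)}$~\cite{KU12}.

\begin{thm}\label{thm:subexp}
There is a $4/3$-approximation algorithm for \cd{} that runs in time $2^{\min\{d,\sqrt{2k}\}}n^{O(1)}$ on every $n$-vertex graph $G$, where $d$ is the degeneracy of $G$ and $k=\opt(G)$.
\end{thm}

The factor $4/3$ is optimal relative to \eqref{lp}. We do not claim a matching hardness result for the classes in \cref{thm:classes}, and our proof does not settle the integrality gap for correlation clustering.

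Here is the idea behind \cref{thm:main}. Suppose that the ends of an edge lie together in cliques of total weight $y$. If one samples cliques with probability proportional to $x$, and assigns each vertex to the first sampled clique containing it, then the edge is deleted with probability $\frac{2}{2-y}(1-y)$. The loss is $4/3$ at $y=1/2$, but tends to $2$ as $y\to1$. We instead sample three cliques through a common vertex and take a majority vote. The result is still a clique, and it is much less likely to miss a vertex that is strongly attached to the common vertex.

Our analysis uses several earlier ideas. Charging a pivot-based algorithm one triple of vertices at a time goes back to Ailon, Charikar and Newman~\cite{ACN08}, and choosing the best cluster deterministically to van Zuylen and Williamson~\cite{vZW09}. Cao et al.~\cite{CCLLNV24} sample a cluster through the pivot and use the positive semidefiniteness of its covariance matrix. Garc\'ia-Soriano and Schohn~\cite{GS26} express this as an explicit sum of variances, and our first sum of squares is of this kind. The new ingredients are the majority vote and a second sum of squares, which pairs a clique containing the pivot with a clique avoiding it. Together they reduce the problem to an inequality that can be checked by hand.

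\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For vertices $v,w$ of a graph $G$, we write $v\sim w$ if $v=w$ or $vw\in E(G)$. For $C\subseteq V(G)$, let $\delta_G(C)$ be the set of edges with exactly one end in $C$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbors, and its \emph{degeneracy} is the least such $d$. For a real number $z$, put $z_+:=\max\{z,0\}$.

Let $x$ be a feasible solution of \eqref{lp}. Its \emph{support} is the set of cliques $K$ with $x_K>0$. For vertices $u,v,w$, not necessarily distinct, put
\[
 y_{uv}:=\sum_{K\supseteq\{u,v\}}x_K
 \qquad\text{and}\qquad
 y_{uvw}:=\sum_{K\supseteq\{u,v,w\}}x_K .
\]
Thus $y_{uu}=1$, $y_{uv}=0$ if $u\not\sim v$, and
\begin{equation}\label{eq:cost}
 \cost(x)=\sum_{vw\in E(G)}(1-y_{vw}).
\end{equation}

For $W\subseteq V(G)$, we can \emph{restrict} $x$ to $W$ by moving the weight of each clique $K$ to $K\cap W$ and discarding the empty set. This gives a feasible solution for $G[W]$ with the same values $y_{vw}$ for all $v,w\in W$.

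A triple of real numbers $(p,q,t)$ is \emph{admissible} if $0\le t\le\min\{p,q\}$ and $p+q-t\le1$. Equivalently, there are two events of probabilities $p$ and $q$ whose intersection has probability $t$. Since $(x_K)_{K\ni u}$ is a probability distribution, $(y_{uv},y_{uw},y_{uvw})$ is always admissible.

\section{A majority rounding algorithm}

For sets $K_1,K_2,K_3$, let $\maj(K_1,K_2,K_3)$ be the set of elements that lie in at least two of them. We use the following well-known observation.

\begin{fact}\label{fact:maj}
If $K_1,K_2,K_3$ are cliques, then so is $\maj(K_1,K_2,K_3)$.
\end{fact}

\begin{proof}
Any two $2$-element subsets of $\{1,2,3\}$ intersect, so any two vertices of the majority lie in a common $K_i$.
\end{proof}

Fix a feasible solution $x$. For $C\subseteq V(G)$, define the \emph{surplus} of $C$ in $G$ by
\[
 \sur_G(C):=4\sum_{\substack{vw\in E(G)\\ \{v,w\}\cap C\ne\emptyset}}(1-y_{vw})\;-\;3\,|\delta_G(C)|.
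\]
If $\sur_G(C)\ge0$, then making $C$ a cluster deletes at most $4/3$ times the fractional cost of the edges that it removes from the graph. The algorithm greedily chooses majorities of maximum surplus.

\begin{algorithm}[H]
\caption{\majority}
\begin{tabularx}{\linewidth}{@{}rX@{}}
\textbf{Input:} & A graph $G$ and a feasible solution $x$ of \eqref{lp} with support $\mathcal K$.\\
\textbf{Output:} & A clique partition $\mathcal X$ of $G$.\\[2pt]
1. & Set $\mathcal X=\emptyset$ and $W=V(G)$.\\
2. & While $W\ne\emptyset$:\\
 & \quad among the nonempty sets $C=\maj(K_1,K_2,K_3)\cap W$ with $K_1,K_2,K_3\in\mathcal K$,\\
 & \quad choose one maximizing $\sur_{G[W]}(C)$;\\
 & \quad set $\mathcal X\gets\mathcal X\cup\{C\}$ and $W\gets W\setminus C$.\\
3. & Return $\mathcal X$.
\end{tabularx}
\end{algorithm}

The cliques $K_1,K_2,K_3$ need not be distinct. The following theorem, proved in \cref{sec:surplus,sec:pair}, says that a good choice is always available.

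\begin{thm}\label{thm:surplus}
Let $G$ be a graph with at least one vertex, and let $x$ be a feasible solution of \eqref{lp}. Then the support of $x$ contains cliques $K_1,K_2,K_3$ with a common vertex such that $\sur_G(\maj(K_1,K_2,K_3))\ge0$.
\end{thm}

\begin{proof}[Proof of \cref{thm:main}]
By \cref{fact:maj}, the output is a clique partition. Applying \cref{thm:surplus} to the restriction of $x$ to $W$ shows that the set chosen in each iteration has nonnegative surplus in $G[W]$. Add up these surpluses. Every edge $vw$ contributes $4(1-y_{vw})$ exactly once, in the first iteration that removes one of its ends. In the same iteration it contributes $-3$ if and only if it is deleted. By \eqref{eq:cost}, three times the number of deleted edges is at most $4\cost(x)$. Finally, there are at most $|V(G)|$ iterations, and each examines at most $|\mathcal K|^3$ sets.
\end{proof}

\section{A majority with nonnegative surplus}\label{sec:surplus}

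In this section we prove \cref{thm:surplus}, apart from one inequality whose proof is given in \cref{sec:pair}. Fix $G$ and $x$, and put $V:=V(G)$. Whenever $p$ and $q$ are numbers in $[0,1]$, we write
\[
 a:=p-\tfrac12\qquad\text{and}\qquad b:=q-\tfrac12 .
\]

\subsection{A random clique}

For $u\in V$, choose $K_1,K_2,K_3$ independently from the distribution $(x_K)_{K\ni u}$, and put $C_u:=\maj(K_1,K_2,K_3)$. We call $u$ the \emph{pivot}. We will show that
\begin{equation}\label{eq:goal}
 \sum_{u\in V}\Ex\,\sur_G(C_u)\ge0,
\end{equation}
which implies \cref{thm:surplus}.

Fix the pivot $u$. Let $X_v^i$ be the indicator of $v\in K_i$, and let $Y_v$ be the indicator of $v\in C_u$. In this subsection and the next, $v$ and $w$ are arbitrary vertices, and
\[
 p=y_{uv},\qquad q=y_{uw},\qquad r=y_{vw},\qquad t=y_{uvw}.
\]
Then
\[
 \Ex Y_v=m(p):=3p^2-2p^3,\qquad
 \Ex Y_vY_w=M(p,q,t):=m(t)+6t(p-t)(q-t).
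\]
For the second formula, note that $v$ and $w$ both lie in $C_u$ in exactly two situations. Either at least two of the samples contain both vertices, or one sample contains both, one contains only $v$, and one contains only $w$. We denote the covariance of $Y_v$ and $Y_w$ by
\[
 \gamma(p,q,t):=M(p,q,t)-m(p)m(q).
\]
Since $m(p)(1-m(p))=p^2(1-p)^2(3-2p)(1+2p)\le4p^2(1-p)^2$, the Cauchy--Schwarz inequality gives, for every admissible triple,
\begin{equation}\label{eq:cov}
 |\gamma(p,q,t)|\le4pq(1-p)(1-q).
\end{equation}

An edge $vw$ contributes to $\sur_G(C_u)$ the amount
\[
 4(1-r)(Y_v+Y_w-Y_vY_w)-3(Y_v+Y_w-2Y_vY_w)=(1-4r)(Y_v+Y_w)+(2+4r)Y_vY_w .
\]
The right-hand side vanishes when $v=w$, because then $r=1$. Therefore, if we define
\[
 \sigma(u;v,w):=
 \begin{cases}
 (1-4r)\bigl(m(p)+m(q)\bigr)+(2+4r)M(p,q,t)&\text{if }v\sim w,\\
 0&\text{otherwise,}
 \end{cases}
\]
then
\begin{equation}\label{eq:sigma}
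 2\,\Ex\,\sur_G(C_u)=\sum_{(v,w)\in V^2}\sigma(u;v,w).
\end{equation}

\subsection{Two sums of squares}

We will compare \eqref{eq:sigma} with two quantities that are visibly nonnegative. Define
\[
 g(p):=p(1-p)(2p+3),\qquad \ell(p):=2p\,a_+^2,\qquad j(p):=a-\tfrac23a_+^2,
\]
\[
 \kappa(p,q):=3\bigl(g(p)\ell(q)+g(q)\ell(p)+\ell(p)\ell(q)\bigr),
\]
and put
\begin{align*}
 P_1(u;v,w)&:=(2+a)(2+b)\,\gamma(p,q,t)+\kappa(p,q)(t-pq),\\
 P_2(u;v,w)&:=24\,j(p)j(q)\,t(r-t).
\end{align*}
Both are symmetric in $v$ and $w$. Both vanish if $p=0$ or $q=0$, since then $t=0$ and $\gamma(p,q,t)=0$.

\begin{lem}\label{lem:squares}
For every $u\in V$ and $i\in\{1,2\}$, we have $\sum_{(v,w)\in V^2}P_i(u;v,w)\ge0$.
\end{lem}

\begin{proof}
Consider the centered random variables
\[
 \psi_v:=(2+a)\bigl(Y_v-m(p)\bigr)+\ell(p)\bigl(X_v^1+X_v^2+X_v^3-3p\bigr)\qquad(v\in V).
\]
The covariance of $X_v^i$ and $X_w^i$ is $t-pq$. If exactly one of the other two samples contains $v$, which happens with probability $2p(1-p)$, then $Y_v=X_v^i$. Otherwise $Y_v$ does not depend on the $i$-th sample. Hence the covariance of $Y_v$ and $X_w^i$ is $2p(1-p)(t-pq)$. As $(2+a)\cdot2p(1-p)=g(p)$, we obtain $\Ex\,\psi_v\psi_w=P_1(u;v,w)$. Thus,
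\[
 \sum_{(v,w)\in V^2}P_1(u;v,w)=\Ex\Bigl(\sum_{v\in V}\psi_v\Bigr)^2\ge0 .
\]

Next, $t$ is the total weight of the cliques that contain $v$, $w$ and $u$, while $r-t$ is the total weight of those that contain $v$ and $w$ but not $u$. Therefore,
\[
 \sum_{(v,w)\in V^2}P_2(u;v,w)=24\sum_{K\ni u}\ \sum_{K'\not\ni u}x_Kx_{K'}\Bigl(\sum_{v\in K\cap K'}j(y_{uv})\Bigr)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Triples of vertices}

For an admissible triple $(p,q,t)$, define
\begin{equation}\label{eq:N}
 N(p,q,t):=4a^2(1-p^2)m(q)+4b^2(1-q^2)m(p)-ab\,\gamma(p,q,t)-\kappa(p,q)(t-pq).
\end{equation}
Direct expansion gives $1-4p+(1+2p)m(p)=4a^2(1-p^2)$ and $(2+a)(2+b)=2+2p+2q+ab$. Substituting $M=\gamma+m(p)m(q)$, we get
\begin{equation}\label{eq:identity}
\begin{split}
 N(p,q,t)={}&(1-4q)m(p)+(1-4p)m(q)+(2+2p+2q)M(p,q,t)\\
 &-\bigl[(2+a)(2+b)\gamma(p,q,t)+\kappa(p,q)(t-pq)\bigr].
\end{split}
\end{equation}
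The expression in square brackets is the one defining $P_1$. We need two inequalities, both involving
\[
 \mu(p,t):=\begin{cases}12t&\text{if }p\le\frac12,\\ 4+4t&\text{if }p>\frac12.\end{cases}
\]

\begin{lem}\label{lem:split}
For every admissible triple $(p,q,t)$,
\[
 12t\bigl[(a-b)^2+2j(p)j(q)\bigr]\le a^2\mu(p,t)+b^2\mu(q,t).
\]
\end{lem}

\begin{proof}
Put $\eta(z):=1-\frac23(z-\frac12)=\frac23(2-z)$, which is positive and decreasing on $[0,1]$. For $t\le z\le1$,
\begin{equation}\label{eq:eta}
 12t\,\eta(z)^2\le\tfrac{16}3t(2-t)^2=4+4t-\tfrac43(2t-1)^2(3-t)\le4+4t .
\end{equation}
By symmetry, assume $a\ge b$. Then
\[
 (a-b)^2+2j(p)j(q)=
 \begin{cases}
 a^2+b^2&\text{if }a\le0,\\
 a^2(1-\frac43b)+b^2&\text{if }b\le0<a,\\
 a^2\eta(q)^2+b^2\eta(p)^2&\text{if }b>0.
 \end{cases}
\]
The last case follows from $a-b=a\eta(q)-b\eta(p)$ and $j(p)j(q)=ab\,\eta(p)\eta(q)$. In the middle case, $1-\frac43b\le\eta(q)^2$. The lemma now follows from \eqref{eq:eta}.
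\end{proof}

\begin{lem}\label{lem:pair}
For every admissible triple $(p,q,t)$,
\[
 N(p,q,t)\ge a^2\mu(p,t)(q-t)+b^2\mu(q,t)(p-t).
\]
In particular, $N(p,q,t)\ge0$.
\end{lem}

We prove \cref{lem:pair} in \cref{sec:pair}. Put $S:=\sigma-P_1-P_2$.

\begin{lem}\label{lem:triple}
For all $u,v,w\in V$, not necessarily distinct,
\[
 T:=S(u;v,w)+S(v;w,u)+S(w;u,v)\ge0 .
\]
\end{lem}

\begin{proof}
As before, put $p=y_{uv}$, $q=y_{uw}$, $r=y_{vw}$ and $t=y_{uvw}$. The triples $(p,q,t)$, $(q,r,t)$ and $(r,p,t)$ are admissible. We distinguish cases according to how many of the relations $u\sim v$, $u\sim w$, $v\sim w$ hold.

First suppose that at most one holds. By symmetry, assume $u\not\sim v$ and $u\not\sim w$, so that $p=q=t=0$. All terms $P_1$ and $P_2$ vanish, and so does $\sigma(u;v,w)$. The other two terms $\sigma$ vanish by definition. Hence $T=0$.

Next suppose that exactly two hold, say $v\not\sim w$. Then $r=t=0$. We have $\sigma(u;v,w)=0$, $\sigma(v;w,u)=(1-4q)m(p)$ and $\sigma(w;u,v)=(1-4p)m(q)$. Among the terms $P_1$ and $P_2$, only $P_1(u;v,w)$ can be nonzero. Since $M(p,q,0)=0$, identity \eqref{eq:identity} gives $T=N(p,q,0)$, which is nonnegative by \cref{lem:pair}.

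Finally, suppose that all three hold. Let $\cyc$ denote summation over the three cyclic shifts of $(p,q,r)$, where $a$ and $b$ shift along with $p$ and $q$. Regrouping terms gives
\[
 \cyc(1-4r)\bigl(m(p)+m(q)\bigr)=\cyc\bigl[(1-4q)m(p)+(1-4p)m(q)\bigr].
\]
Write $2+4r=(2+2p+2q)+2(2r-p-q)$, and put $p'=p-t$, $q'=q-t$ and $r'=r-t$. Since $\cyc(2r-p-q)=0$ and $M(p,q,t)=m(t)+6tp'q'$,
\[
 \cyc2(2r-p-q)M(p,q,t)=12t\cyc(2r'-p'-q')p'q'=-12t\cyc r'(p'-q')^2 .
\]
Here $p'-q'=a-b$. Combining these equations with \eqref{eq:identity} and the definition of $P_2$, we obtain
\[
 T=\cyc N(p,q,t)-\cyc(r-t)\cdot12t\bigl[(a-b)^2+2j(p)j(q)\bigr].
\]
By \cref{lem:split}, the second sum is at most
\[
 \cyc(r-t)\bigl[a^2\mu(p,t)+b^2\mu(q,t)\bigr]=\cyc\bigl[a^2\mu(p,t)(q-t)+b^2\mu(q,t)(p-t)\bigr].
\]
This equality holds because $a^2\mu(p,t)$ has total coefficient $q+r-2t$ on both sides, and likewise for its two shifts. By \cref{lem:pair}, $T\ge0$.
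\end{proof}

\begin{proof}[Proof of \cref{thm:surplus}]
Summing \cref{lem:triple} over $V^3$ gives $\sum_{(u,v,w)\in V^3}S(u;v,w)\ge0$. By \eqref{eq:sigma} and \cref{lem:squares},
\[
 2\sum_{u\in V}\Ex\,\sur_G(C_u)\ge\sum_{(u,v,w)\in V^3}\bigl(P_1(u;v,w)+P_2(u;v,w)\bigr)\ge0 .
\]
This proves \eqref{eq:goal}. Hence some outcome of some $C_u$ has nonnegative surplus.
\end{proof}

\section{The remaining inequality}\label{sec:pair}

In this section we prove \cref{lem:pair}. Fix an admissible triple $(p,q,t)$. We split the inequality into a multiple of $a^2$ and a multiple of $b^2$. By \eqref{eq:cov} and the inequality $2|ab|pq\le a^2q^2+b^2p^2$,
\[
 ab\,\gamma(p,q,t)\le2(1-p)(1-q)(a^2q^2+b^2p^2).
\]
Moreover, $\kappa(p,q)=a^2L(p,q)+b^2L(q,p)$, where
\[
 L(p,q):=\begin{cases}0&\text{if }p\le\frac12,\\ p\,h(q)&\text{if }p>\frac12,\end{cases}
 \qquad\text{and}\qquad h(q):=6q(3-q-2q^2)+6q\,b_+^2 .
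\]
Since $m(q)=q^2(3-2q)$, it follows from \eqref{eq:N} that it is enough to prove
\begin{equation}\label{eq:target}
 a^2D(p,q)+b^2D(q,p)\ge0,
\end{equation}
where
\[
 D(p,q):=q^2\bigl[4(1-p^2)(3-2q)-2(1-p)(1-q)\bigr]-\mu(p,t)(q-t)-L(p,q)(t-pq).
\]

\begin{lem}\label{lem:low}
If $p\le\frac12$, then $D(p,q)\ge q^2\bigl(4(1-q)+2|a|\bigr)$.
\end{lem}

\begin{proof}
We have $12t(q-t)\le3q^2$ and $4(1-p^2)\ge4-2p=3+2|a|$. Hence
\[
 D(p,q)\ge q^2\bigl[(3+2|a|)(3-2q)-2(1-q)-3\bigr]\ge q^2\bigl(4(1-q)+2|a|\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:high}
Put $\beta:=(\frac12-q)_+$ and $R:=16(3-2p)\beta^2+32\beta^3$. If $p>\frac12$, then $D(p,q)\ge-(1-p)R$.
\end{lem}

\begin{proof}
By admissibility, $q-t=\lambda(1-p)$ for some $\lambda\in[0,1]$. Then $t-pq=(1-p)(q-\lambda)$, and so $D(p,q)=(1-p)\Delta$, where
\[
 \Delta:=q^2\bigl[4(1+p)(3-2q)-2(1-q)\bigr]-(4+4q)\lambda+4(1-p)\lambda^2-p\,h(q)(q-\lambda).
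\]
We show that $\Delta+R\ge0$ for all $p\in[\frac12,1]$ and all $q,\lambda\in[0,1]$. For fixed $q$ and $\lambda$, this expression is affine in $p$. Thus, we only need to consider $p=1$ and $p=\frac12$.

\medskip\noindent\emph{Case 1: $p=1$.}
Now $R=16\beta^2+32\beta^3$ and
\[
 \Delta=q^2(22-14q)-(4+4q)\lambda-h(q)(q-\lambda),
\]
which is affine in $\lambda$. At $\lambda=0$,
\[
 \Delta=q^2(4-8q+12q^2-6b_+^2)\ge q^2\bigl(\tfrac83-\tfrac32\bigr)\ge0 .
\]
At $\lambda=1$, dropping the nonnegative term $6q(1-q)b_+^2$ gives
\[
 \Delta\ge-4+14q-2q^2-20q^3+12q^4=(1-q)(-4+10q+8q^2-12q^3).
\]
On $[\frac12,1]$, the cubic factor is concave, and its values at the endpoints are $\frac32$ and $2$. So $\Delta\ge0$ for $q\ge\frac12$. For $q=\frac12-\beta\le\frac12$, the quartic equals $\frac34-3\beta-14\beta^2-4\beta^3+12\beta^4$, and hence
\[
 \Delta+R\ge\tfrac34-3\beta+2\beta^2+28\beta^3 .
\]
This is clearly nonnegative if $\beta\le\frac14$. If $\beta\ge\frac14$, it is at least $\frac34-3\beta+3\beta^2=3(\beta-\frac12)^2\ge0$.

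\medskip\noindent\emph{Case 2: $p=\frac12$.}
Now $R=32\beta^2+32\beta^3$ and $\Delta=A-Z\lambda+2\lambda^2$, where
\[
 A:=q^2(7-7q+6q^2-3b_+^2)\qquad\text{and}\qquad Z:=4-5q+3q^2+6q^3-3q\,b_+^2 .
\]

First suppose that $q=\frac12-\beta\le\frac12$. Then
\[
 A=\tfrac54-\tfrac{19}4\beta+\tfrac{11}2\beta^2-5\beta^3+6\beta^4,\qquad
 Z-3=\beta\bigl(-\tfrac52+12\beta-6\beta^2\bigr).
\]
The last factor increases from $-\frac52$ to $2$ on $[0,\frac12]$, so $(Z-3)^2\le\frac{25}4\beta^2\le8\beta^2$. Therefore,
\[
 Z\lambda-2\lambda^2\le\tfrac18Z^2=\tfrac98+\tfrac34(Z-3)+\tfrac18(Z-3)^2\le\tfrac98-\tfrac{15}8\beta+10\beta^2 .
\]
Also $A+R\ge\frac54-\frac{19}4\beta+\frac{75}2\beta^2$. It follows that
\[
 \Delta+R\ge\tfrac18-\tfrac{23}8\beta+\tfrac{55}2\beta^2>0,
\]
because the discriminant $\frac{529}{64}-\frac{55}4$ is negative.

Now suppose that $q\ge\frac12$. Then
\[
 A=q^2\bigl(\tfrac{25}4-4q+3q^2\bigr),\qquad Z=4-\tfrac{23}4q+6q^2+3q^3 .
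\]
Since $2\lambda^2\ge2(1+q)\lambda-\frac12(1+q)^2$,
\[
 \Delta\ge A-\tfrac12(1+q)^2+(2+2q-Z)\lambda .
\]
The right-hand side is affine in $\lambda$. At $\lambda=0$ it is nonnegative, since $A\ge\frac{59}{12}q^2$ and $\frac12(1+q)^2\le\frac92q^2$. At $\lambda=1$ it equals
\[
 (1-q)\bigl(-\tfrac52+\tfrac{17}4q+4q^2-3q^3\bigr).
\]
On $[\frac12,1]$, the cubic factor is concave, and its values at the endpoints are $\frac14$ and $\frac{11}4$. Hence $\Delta\ge0$.
\end{proof}

\begin{proof}[Proof of \cref{lem:pair}]
We verify \eqref{eq:target}. If $p,q\le\frac12$, then both terms are nonnegative by \cref{lem:low}. If $p,q>\frac12$, then both are nonnegative by \cref{lem:high}, as $R=0$. By symmetry, we may now assume that $p>\frac12\ge q$, so $b=-\beta$.

We have $p-2(2-p)a=2(1-p)^2\ge0$, and so $p^2\ge4(2-p)^2a^2$. Also, $(2-p)^2$ is at least $3-2p$ and at least $4(1-p)$. Applying \cref{lem:low} with $p$ and $q$ exchanged gives
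\[
 b^2D(q,p)\ge\beta^2p^2\bigl(4(1-p)+2\beta\bigr)\ge a^2(1-p)\bigl[16(3-2p)\beta^2+32\beta^3\bigr]=a^2(1-p)R .
\]
By \cref{lem:high}, $a^2D(p,q)\ge-a^2(1-p)R$. Adding these two inequalities proves \eqref{eq:target}.
\end{proof}

This completes the proof of \cref{thm:main}.

\section{Approximation algorithms}

To apply \cref{thm:main}, we need an optimal solution of \eqref{lp} with small support. Galesi et al.~\cite{GHPR} solve \eqref{lp} on permutation graphs by finding a cheapest clique of each size. The next lemma avoids the constraint on the size.

\begin{lem}\label{lem:solve}
Given an $n$-vertex graph $G$ and an oracle that finds a maximum weight clique of $G$ for nonnegative rational vertex weights, one can compute an optimal solution of \eqref{lp} with at most $n$ nonzero entries in oracle-polynomial time.
\end{lem}

\begin{proof}
Solving \eqref{lp} amounts to maximizing $\sum_K\binom{|K|}2x_K$. The dual program minimizes $\sum_vz_v$ subject to $\sum_{v\in K}z_v\ge\binom{|K|}2$ for all $K\in\mathcal C(G)$. We use the standard consequence of the ellipsoid method~\cite[Chapter~6]{GLS93} that a polynomial-time separation oracle for the dual yields a basic optimal solution of the primal in polynomial time. A basic solution has at most $n$ nonzero entries.

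For nonnegative integers $s$ and $i$,
\[
 \binom s2-\Bigl(is-\binom{i+1}2\Bigr)=\frac{(s-i)(s-i-1)}2\ge0,
\]
with equality when $i=s$. Hence, with $K$ ranging over all cliques including the empty one,
\[
 \max_K\Bigl(\binom{|K|}2-\sum_{v\in K}z_v\Bigr)=\max_{0\le i\le n}\ \max_K\Bigl(\sum_{v\in K}(i-z_v)-\binom{i+1}2\Bigr).
\]
For each $i$, we compute the inner maximum by calling the oracle with weights $(i-z_v)_+$ and discarding the vertices of weight zero from its answer. If the overall maximum is positive, then a clique attaining it gives a violated dual constraint. Otherwise $z$ is feasible.
\end{proof}

Since $\lp(G)\le\opt(G)$, \cref{thm:classes} follows from \cref{lem:solve} and \cref{thm:main}. For general graphs, we implement the oracle by enumeration.

\begin{lem}\label{lem:count}
Let $\mathcal X$ be a clique partition of an $n$-vertex graph $G$, and suppose that the graph $F$ on $V(G)$ formed by the deleted edges is $d'$-degenerate. Then $G$ has at most $2^{d'}n$ maximal cliques.
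\end{lem}

\begin{proof}
Order $V(G)$ so that each vertex has at most $d'$ later neighbors in $F$. Let $Q$ be a maximal clique, let $v$ be its first vertex, and let $X$ be the part of $\mathcal X$ containing $v$. Then $Q\setminus X$ consists of later neighbors of $v$ in $F$. Since $X$ is a clique and $Q$ is maximal, $Q\cap X$ is the set of all vertices of $X$ that are adjacent to every vertex of $Q\setminus X$. Thus $Q$ is determined by $v$ and a subset of a set of size at most $d'$.
\end{proof}

\begin{proof}[Proof of \cref{thm:subexp}]
Apply \cref{lem:count} to an optimal clique partition, and let $d'$ be the degeneracy of $F$. Since $F$ is a subgraph of $G$, we have $d'\le d$. Since $F$ has a subgraph of minimum degree $d'$, we have $\binom{d'+1}2\le k$, and so $d'\le\sqrt{2k}$. The maximal cliques of a graph can be listed in polynomial time per clique~\cite{TIAS77}, which requires no knowledge of $d$ or $k$. A maximum weight clique can then be found by scanning the list. The theorem follows from \cref{lem:solve} and \cref{thm:main}.
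\end{proof}

\section{Tight examples}

We finish by showing that no rounding algorithm for \eqref{lp} has a better guarantee than \majority. The graphs are those used for correlation clustering in~\cite{CCLLNV24}, and we include the short proof for \cd.

\begin{prop}\label{prop:tight}
Let $n\ge4$, and let $G$ be the line graph of the complete graph $K_n$. Then
\[
 \lp(G)\le\frac32\binom n3\qquad\text{and}\qquad\opt(G)\ge2\binom n3\Bigl(1-\frac1{n-2}\Bigr).
\]
\end{prop}

\begin{proof}
The three edges of a triangle of $K_n$ form a maximal clique of $G$, which we call a \emph{special triangle}. Every edge of $G$ lies in exactly one special triangle, so $|E(G)|=3\binom n3$.

For each vertex of $K_n$, give weight $\frac12$ to the clique of $G$ formed by the edges incident with it. This is feasible for \eqref{lp}, and $y_{vw}=\frac12$ for every edge $vw$ of $G$. The first inequality follows from \eqref{eq:cost}.

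Now consider any clique partition of $G$. It deletes at least two edges of each special triangle, unless that triangle is one of its parts. At most $\frac13|V(G)|=\frac13\binom n2=\frac1{n-2}\binom n3$ special triangles are parts. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of \cref{thm:gap}]
By \cref{thm:main}, $\opt(G)\le\frac43\lp(G)$ for every graph $G$. For the graphs of \cref{prop:tight}, the ratio $\opt(G)/\lp(G)$ is at least $\frac43\bigl(1-\frac1{n-2}\bigr)$, which tends to $\frac43$.
\end{proof}

\end{document}
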